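\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Common Codewords, Lattices and Arithmetic in Quadratic Gaussian Multiple Descriptions Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quadratic Gaussian multiple description (MD) problem with three descriptions and constraints on $D_1,D_2,D_3,D_{12},D_{23}$. Viswanatha, Akyol and Rose showed that combinatorial message sharing (CMS) achieves the polyhedron given by Ozarow's bounds when the distortions lie on one hypersurface. We show that nested lattices achieve it on a set of distortions with non-empty interior. For non-degenerate distortions, a new converse shows that our condition is also necessary whenever $D_2\le2\min(D_1,D_3)$, or both pairs have an excess rate of at least half a bit. CMS, with arbitrary auxiliary variables, achieves the polyhedron only on the hypersurface, and is therefore strictly suboptimal for every number $L\ge3$ of descriptions. Finally, along an explicit family of distortions, whether Ozarow's bounds can be met depends on whether a parameter is irrational. It follows that for $L\ge3$ the Gaussian MD region is not given by any finite formula in arithmetic operations and logarithms. In particular, no bound with a fixed number of Gaussian auxiliary variables is complete.
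\end{abstract}

\section{Introduction}

In the MD problem a source is encoded into $L$ descriptions, and each subset of them must yield a reconstruction of prescribed quality. For $L=2$, Ozarow \cite{Oz} proved that the region of El Gamal and Cover \cite{EC} is complete for a Gaussian source under mean squared error. For other sources the common codeword of Zhang and Berger \cite{ZB} can help, and even their region was recently shown to be incomplete \cite{BCL}.

For $L\ge3$, the scheme of Venkataramani, Kramer and Goyal \cite{VKG} has been extended by binning and erasure coding (see \cite{TC}), and by CMS \cite{VARj}, which gives each subset of descriptions its own common codeword. Shirani, Heidari and Pradhan showed through examples that linear and lattice codes can outperform unstructured ones \cite{SP1,SHP,SP2}. In the Gaussian case, the rate region is known under individual and central constraints \cite{Chen}, and the sum rate under tree-structured constraints \cite{XCW}. The three-description region is known to within a constant gap \cite{MTD}.

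The smallest family of constraints that is not a tree consists of the overlapping pairs $\{1,2\}$ and $\{2,3\}$, together with the single descriptions. Viswanatha, Akyol and Rose \cite{VAR} used this cross-section to separate CMS from the scheme of \cite{VKG}. They also determined its rate region when $D_{23}$ equals a particular function $D_{23}^*$ of the other distortions. The region is then the polyhedron obtained by applying Ozarow's bound to each pair.

In this paper we ask what happens off that hypersurface. Theorem~\ref{t:cms} shows that CMS never achieves the polyhedron there. Theorem~\ref{t:main} shows that lattices do, once a certain parameter exceeds a threshold, and that on a large range of distortions no code does below the threshold. One would then like a formula for the region at all distortions. Theorem~\ref{t:arith} and its corollary show that no finite formula of the usual Gaussian kind exists.

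Several ingredients are borrowed. Sending an integer combination of two codewords as a third description is the idea of \cite{SP1,SHP}, and successive dithered quantization comes from \cite{CTBH}. Lemma~\ref{l:oz} analyzes equality in Ozarow's argument. Theorem~\ref{t:arith} rests on an inequality of Katz and Tao \cite{KT}. Its closest antecedent is the work of Etkin and Ordentlich \cite{EO} on interference channels with rational gains.

\section{Formal Definitions and the CMS Region}

The source $\bv X$ has $n$ i.i.d.\ standard normal coordinates. Description $l$ is a function $J_l$ of $\bv X$ with at most $e^{nR_l}$ values. From the descriptions in $\cl K$, the source must be estimated with mean squared error at most $D_{\cl K}$ per coordinate. The closure of the achievable tuples is a convex set $\cl{RD}^L$. Logarithms are natural, and $g(u)=\frac12\log2\pi eu$.

We recall the CMS region \cite[Thm.~1]{VAR}. Each non-empty $\cl K\subseteq\{1,\dots,L\}$ has a variable $V_{\cl K}$ and a rate $R'_{\cl K}\ge0$, with $R_l=\sum_{\cl K\ni l}R'_{\cl K}$. The parents of $V_{\cl K}$ are the $V_{\cl K'}$ with $\cl K'\supsetneq\cl K$. If $|\cl K|\ge2$, there is also a refinement variable $\tilde V_{\cl K}$. Its parents lie among the $V_{\cl K'}$ with $\cl K'\cap\cl K\ne\emptyset$ and the $\tilde V_{\cl K'}$ with $\cl K'\subsetneq\cl K$. Decoder $\cl K$ estimates $X$ from $\tilde V_{\cl K}$, or from $V_{\cl K}$ if $|\cl K|=1$.

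For a family $\cl Q$ closed under supersets, let $\cl V(\cl Q)$ consist of the $V_{\cl K}$ with $\cl K\in\cl Q$, and the $\tilde V_{\cl K}$ such that $\{l\}\in\cl Q$ for all $l\in\cl K$. The rates must satisfy
\begin{equation}\label{e:cms}
R'(\cl Q):=\sum_{\cl K\in\cl Q}R'_{\cl K}\ge\sum_{V\in\cl V(\cl Q)}H(V|\text{parents of }V)-H(\cl V(\cl Q)|X).
\end{equation}
The closure, over finite alphabets of any size, is $\cl{RD}_{CMS}$.

Let $\cl R(D)$ be the set of achievable $(R_1,R_2,R_3)$ when only $D=(D_1,D_2,D_3,D_{12},D_{23})$ is constrained. The index $i$ always ranges over $\{1,3\}$, and $D_{32}=D_{23}$. We assume throughout that $D$ is \emph{non-degenerate}: $0<D_l<1$ and
\[
\max\{0,D_i+D_2-1\}<D_{i2}<(1/D_i+1/D_2-1)^{-1}.
\]
With independent standard normal $X,Z_1,Z_2,Z_3$ and $a=\sqrt{1/D_2-1}$, write Ozarow's test channels as
\[
U_2=aX+Z_2,\qquad U_i=X-c_iU_2+\sigma_iZ_i .
\]
The conditional variances of $X$ equal the prescribed distortions when
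\begin{equation}\label{e:par}
\frac1{D_{i2}}=\frac1{D_2}+\frac1{\sigma_i^2},\qquad\frac1{D_i}=1+\frac{(1-ac_i)^2}{c_i^2+\sigma_i^2}.
\end{equation}
For fixed $D_2$, this is a bijection between non-degenerate $(D_i,D_{i2})$ and pairs with $0<c_i<aD_2$, $\sigma_i>0$. Put
\[
r_l=\tfrac12\log\tfrac1{D_l},\qquad\delta_i=I(U_i;U_2|X)=\tfrac12\log\Bigl(1+\frac{c_i^2}{\sigma_i^2}\Bigr),\qquad k_i=\Cov(U_i,U_2)=a-\frac{c_i}{D_2}>0 .
\]
We call $\delta_i$ the excess rate of pair $i$, and label the descriptions so that $\delta_1\le\delta_3$. By \cite{Oz}, $\cl R(D)$ is contained in
\[
\cl P(D)=\{R_l\ge r_l\ (l=1,2,3),\quad R_i+R_2\ge r_i+r_2+\delta_i\ (i=1,3)\}.
\]
The vertices of this polyhedron are $P(0)$, $P(\delta_1)$ and $P(\delta_3)$, where
\[
P(\Delta)=\bigl(r_1+(\delta_1-\Delta)^+,\ r_2+\Delta,\ r_3+(\delta_3-\Delta)^+\bigr).
\]
For $0\le\Delta\le\delta_1$, the point $P(\Delta)$ meets both pair bounds with equality.

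The condition $D_{23}=D_{23}^*$ of \cite{VAR} says that, once each $U_l$ is scaled to the form $X+{}$noise, the noises of $U_1$ and $U_3$ have the same covariance with that of $U_2$. This covariance is $-c_i/(a(1-ac_i))$, so the condition reads $c_1=c_3$.

\section{Codes that Meet Ozarow's Bound}

We consider sequences of codes and suppress the sequence index. Bold letters denote random vectors in $\mathbb R^n$, and information measures involving vectors or messages are divided by $n$. We write $\langle\bv F,\bv G\rangle=\frac1n\E[\bv F^T\bv G]$, and all vectors have bounded norm. The notation $x\lesssim y$ means $\limsup(x-y)\le0$, and $x\simeq y$ means $x-y\to0$. The letter $\bv Z$ denotes a fresh standard Gaussian vector.

We always have $h(\bv N|\Omega)\le g(\|\bv N\|^2)$. Call $\bv N$ \emph{white given $\Omega$}, with power $u>0$, if $\|\bv N\|^2\lesssim u$ and $h(\bv N|\Omega)\gtrsim g(u)$. The next lemma lets us treat white vectors as Gaussian noise. Part (c) is a variant of the continuity result of \cite{PW}.

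\begin{lem}\label{l:white}
Let $\bv N$ be white given $(\Omega,\bv F)$, with power $u$.
\begin{enumerate}
\item[(a)] $\|\bv N\|^2\to u$ and $\langle\bv N,\bv F\rangle\to0$.
\item[(b)] If each of several vectors is white with unit power given $\Omega$ and its predecessors, this remains true after an orthogonal transformation of the list.
\item[(c)] $h(\bv F+\bv N|\Omega)\simeq h(\bv F+\sqrt u\,\bv Z|\Omega)$.
\item[(d)] If $\|\bv F\|^2\lesssim w$ and $h(\bv F|\bv F+\bv N,\Omega)\gtrsim g(\frac{uw}{u+w})$, then $\bv F$ is white given $\Omega$, with power $w$.
\item[(e)] Let $\bv N'$ also be white given $(\Omega,\bv F)$ with power $u$. If $\bv F+\bv N$ is white given $\Omega$, then so is $\lambda\bv F+\bv N'$ for $|\lambda|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $g(\|\bv N-\eta\bv F\|^2)\gtrsim g(u)$ for every real $\eta$. In (b), the transformation preserves the joint entropy and, by (a), the limiting norms. So every term of the chain rule is again maximal.

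For (c), take $u=1$, $\bv N_\phi=\bv N\cos\phi+\bv Z\sin\phi$ and $\bv W_\phi=\bv F+\bv N_\phi$. If $\psi=\phi\pm\eta$, then
\[
\bv W_\psi-\bv W_\phi\cos\eta=(1-\cos\eta)\bv F\pm\bv N_{\phi+\pi/2}\sin\eta .
\]
By (a) and (b),
\[
g(\sin^2\eta)\lesssim h(\bv W_\psi|\bv W_\phi,\Omega)\lesssim g\bigl(\sin^2\eta+(1-\cos\eta)^2\|\bv F\|^2\bigr)=g(\sin^2\eta)+O(\eta^2).
\]
The same bounds hold with $\phi$ and $\psi$ exchanged. Subtracting gives $|h(\bv W_\psi|\Omega)-h(\bv W_\phi|\Omega)|\lesssim O(\eta^2)$. Go from $0$ to $\pi/2$ in $m$ equal steps, and let $m\to\infty$.

For (d), write $h(\bv F|\Omega)=g(w')$. By (c) and the conditional entropy power inequality,
\[
h(\bv F|\bv F+\bv N,\Omega)\lesssim g(w')+g(u)-g(u+w')=g\bigl(\tfrac{uw'}{u+w'}\bigr).
\]
Hence $w'\gtrsim w$.

For (e), the vector $\lambda(\bv F+\bv N)+\sqrt{(1-\lambda^2)u}\,\bv Z$ is white given $\Omega$ by (b). By (a)--(c), it has asymptotically the same norm and conditional entropy as $\lambda\bv F+\bv N'$.
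\end{proof}

Fix $i$, and let $t=c_i/k_i$ and $Y=X+\sqrt t\,Z$. A direct computation shows that $U_i$ and $U_2$ are independent given $Y$. Therefore
\begin{equation}\label{e:sum}
r_i+r_2+\delta_i=I(X;U_iU_2)+I(U_i;U_2)=I(X;U_iU_2|Y)+I(Y;U_i)+I(Y;U_2).
\end{equation}

Let $S,M_i,M_2,M$ be finite-valued variables, jointly distributed with $\bv X$. Suppose that $S$ is a function of each of $M_i$ and $M_2$, and that these are functions of $M$. Put $\hat{\bv X}_l=\E[\bv X|M_l]$ and $\hat{\bv X}=\E[\bv X|M]$. Define $\bv U_l$ by multiplying $\hat{\bv X}_l$ by the constant that turns $\E[X|U_l]$ into $U_l$.

If $W$ is a linear combination of $X,U_i,U_2$ and further independent normal variables, then $\bv W$ denotes the same combination of $\bv X,\bv U_i,\bv U_2$ and fresh Gaussian vectors. We call it the \emph{vector version} of $W$. Let $G=X-\E[X|U_i,U_2]$.

\begin{lem}\label{l:oz}
Suppose that the errors of $\hat{\bv X}_i,\hat{\bv X}_2,\hat{\bv X}$ are $\lesssim D_i,D_2,D_{i2}$, and that
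\begin{equation}\label{e:hyp}
I(\bv X;M)+I(M_i;M_2|S)+I(\bv X;S)\lesssim r_i+r_2+\delta_i .
\end{equation}
Then:
\begin{enumerate}
\item[(a)] the two sides of \eqref{e:hyp} are asymptotically equal, and $I(\bv X;S)\to0$;
\item[(b)] $\bv Y-\hat{\bv X}_l$ is white given $M_l$ with power $D_l+t$, for $l\in\{i,2\}$;
\item[(c)] the inner products of $\bv X,\bv U_i,\bv U_2$ converge to the covariances of $X,U_i,U_2$;
\item[(d)] $\bv G$ is white given $M$ with power $D_{i2}$, and $I(\bv X;M)\to I(X;U_iU_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $\bv W$ with finite conditional entropies, define
\begin{align*}
\Gamma(\bv W)&=I(M_i;M_2|S)+h(\bv W|M_i)+h(\bv W|M_2)-h(\bv W|M)-h(\bv W|S)\\
&=I(M_i;M_2|S,\bv W)+I(\bv W;M|M_i,M_2)\ge0 .
\end{align*}
The left side of \eqref{e:hyp} equals
\[
I(\bv X;M|\bv Y)+I(\bv Y;M_i)+I(\bv Y;M_2)+\Gamma(\bv Y)+I(\bv X;S|\bv Y).
\]
By the maximum entropy bound, the first three terms are $\gtrsim$ their counterparts in \eqref{e:sum}. So all three are tight, and the last two terms vanish in the limit. This gives (b) and the equality in (a). Lemma~\ref{l:white}(d) shows that $\bv X-\hat{\bv X}$ is white given $M$ with power $D_{i2}$. It also shows that $\bv X$ is white given $S$, which completes (a).

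Next we perturb $\bv Y$. Let $\bv F$ be a function of $M$ and $\bv Y'=\bv Y+\eta\bv F$, so that $h(\bv Y'|M)=h(\bv Y|M)$. By (b) and the maximum entropy bound,
\[
h(\bv Y'|M_l)\lesssim h(\bv Y|M_l)+\eta\frac{\langle\bv F,\bv X-\hat{\bv X}_l\rangle}{D_l+t}+O(\eta^2).
\]
By data processing, the normalized relative entropy of the law of $(\bv Y',S)$ with respect to the product of the laws of $\bv Y$ and $S$ is at most $I(\bv X;S)+\eta^2\|\bv F\|^2/(2t)$. Writing out this relative entropy gives
\[
h(\bv Y'|S)\gtrsim h(\bv Y|S)+\eta\frac{\langle\bv F,\bv X\rangle}{1+t}-O(\eta^2).
\]
Now choose
\[
\bv F=\frac{\hat{\bv X}-\hat{\bv X}_i}{D_i+t}+\frac{\hat{\bv X}-\hat{\bv X}_2}{D_2+t}-\frac{\hat{\bv X}}{1+t}.
\]
Then $0\le\Gamma(\bv Y')\lesssim\eta\|\bv F\|^2+O(\eta^2)$. Letting $\eta\uparrow0$ gives $\|\bv F\|\to0$.

The corresponding Gaussian variable is zero, because $p(y|u_i,u_2)\propto p(y|u_i)p(y|u_2)/p(y)$. The three distortions determine all limiting inner products of $\bv X,\hat{\bv X},\hat{\bv X}_i,\hat{\bv X}_2$ except $\langle\hat{\bv X}_i,\hat{\bv X}_2\rangle$. The relation $\langle\bv F,\hat{\bv X}_i\rangle\to0$ determines that one. So all of them have their Gaussian values, which proves (c). It also shows that $\bv G$ differs from $\bv X-\hat{\bv X}$ by a function of $M$ of vanishing norm, which proves (d).
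\end{proof}

For an actual code, we take $S$ constant, $M_l=J_l$ and $M=(J_i,J_2)$. The left side of \eqref{e:hyp} is then $H(J_i)+H(J_2)$. So if $P(\Delta)\in\cl R(D)$ with $0\le\Delta\le\delta_1$, the lemma applies to both pairs, with the same $\bv U_2$. Moreover $H(J_l)\to R_l$ and $I(J_i;J_2)\to I(U_i;U_2)$.

\section{Strict Suboptimality of CMS}

\begin{thm}\label{t:cms}
Let $L\ge3$, $c_1\ne c_3$ and $0<\Delta\le\delta_1$. No point of $\cl{RD}_{CMS}$ with distortions $D$ has $(R_1,R_2,R_3)=P(\Delta)$.
\end{thm}

\begin{rem}
Thus the hypothesis $D_{23}=D_{23}^*$ of \cite{VAR} is necessary for CMS to achieve $\cl P(D)$. Together with Theorem~\ref{t:main}(i) below, this gives $\cl{RD}_{CMS}\subsetneq\cl{RD}^L$ for every $L\ge3$.
\end{rem}

\begin{proof}
The idea is that a common variable of descriptions 1 and 3 can depend on $(X,U_2)$ only through $X-c_1U_2$, and also only through $X-c_3U_2$. It is therefore useless.

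Take a sequence of CMS distributions approaching such a point. We use Lemma~\ref{l:oz} with $n=1$. Let $\cl Q_l$ be the family of sets containing $l$, and let $M_l=(V_{\cl K})_{\cl K\in\cl Q_l}$. Let $\cl S$ be closed under supersets, with $\cl Q_i\cap\cl Q_2\subseteq\cl S\subseteq\cl Q_2$. Put $S=(V_{\cl K})_{\cl K\in\cl S}$ and $M=(M_i,M_2,\tilde V_{\{i,2\}})$. Apply the chain rule in \eqref{e:cms}, taking larger sets first. This gives
\begin{align}
R'(\cl Q_i\cup\cl Q_2)&\ge H(S)+H(M_i|S)+H(M_2|S)+H(M|M_i,M_2)-H(M|\bv X)\notag\\
&=I(\bv X;M)+I(M_i;M_2|S).\label{e:zb}
\end{align}
Similarly $R'(\cl S)\ge I(\bv X;S)$ when $\cl S$ contains no singleton.

First take $\cl S=\cl Q_i\cap\cl Q_2$. Since $R_i+R_2=R'(\cl Q_i\cup\cl Q_2)+R'(\cl S)$, Lemma~\ref{l:oz}(a) gives $R'(\cl S)\to0$. Next take $\cl S=\cl Q_2\cap(\cl Q_1\cup\cl Q_3)$, for which we now know $I(\bv X;S)\le R'(\cl S)\to0$. Replace $M_i$ by $(M_i,S)$. By \eqref{e:zb}, Lemma~\ref{l:oz} applies to both pairs.

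Let $C$ collect the $V_{\cl K}$ with $|\cl K\cap\{1,2,3\}|\ge2$. It is a function of $M_1$ and also of $M_3$. Apply \eqref{e:cms} to $\cl Q_1\cup\cl Q_2\cup\cl Q_3$, and discard the non-negative contribution of the refinement variables:
\begin{align}
R_1+R_2+R_3&\ge\textstyle\sum_lH(M_l|C)-H(M_1,M_2,M_3|\bv X,C)\notag\\
&\ge I(\bv U_2;\bv X|C)+\textstyle\sum_iI(\bv U_i;\bv X,\bv U_2|C).\label{e:three}
\end{align}

For $n=1$, Pinsker's inequality shows that the conditional characteristic function of a white variable converges in $L^1$ to the Gaussian one. Put $B=U_2-\E[U_2|U_i]$. Then $\bv Y-\hat{\bv X}_i=\alpha\bv B+\bv G+\sqrt t\,\bv Z$, where $\alpha\ne0$ because $D_{i2}<D_i$. Here $\bv B$ is a function of $M$. By Lemma~\ref{l:oz}(b) and (d), the characteristic function of $(\bv B,\bv G)$ given $M_i$ converges to that of $(B,G)$.

For $W$ in the span of $X,U_i,U_2$, define
\[
\psi(W)=e^{\Var(W)/2}\,\E\bigl[e^{\sqrt{-1}\,\bv W}\big|C\bigr].
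\]
Since $W-\E[W|U_i]$ is a combination of $B$ and $G$, we have $\psi(W)-\psi(\E[W|U_i])\to0$ in $L^1$. So $\psi(W)$ asymptotically depends only on $\Cov(W,U_i)$.

As $c_1\ne c_3$, the functionals $\Cov(\cdot,U_1)$ and $\Cov(\cdot,U_3)$ are linearly independent on the span of $X$ and $U_2$. Choose $W'$ in that span with $\Cov(W',U_i)=\Cov(W,U_i)$ and $\Cov(W',U_{4-i})=0$. Then $\psi(W)\simeq\psi(W')\simeq\psi(0)=1$ in $L^1$.

Hence the law of $(\bv X,\bv U_i,\bv U_2)$ given $C$ converges weakly, in probability, to that of $(X,U_i,U_2)$. By lower semicontinuity of mutual information and Fatou's lemma, \eqref{e:three} is $\gtrsim r_1+r_2+r_3+\delta_1+\delta_3$. This exceeds the sum rate of $P(\Delta)$ by $\Delta$, a contradiction.
\end{proof}

\section{Points on the Boundary}\label{s:bd}

We first review successive dithered quantization \cite{CTBH}. A sequence of lattices $\Lambda\subset\mathbb R^n$ is \emph{good with power $u$} if its second moment per dimension tends to $u$ and $\frac1n\log\vol\Lambda\to g(u)$. For any $u'\ge u>0$, there are good sequences $\Lambda'\subseteq\Lambda$ with powers $u'$ and $u$ \cite[Thm.~2]{OE}.

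Let $G_1,\dots,G_m$ be jointly Gaussian with $X$. Write $G_j$ as a linear function $\ell_j(X,G_1,\dots,G_{j-1})$ plus independent noise of variance $v_j>0$. Take $\Lambda_j$ good with power $v_j$, with nearest-point map $Q_j$. Take independent dithers $\bv d_j$, uniform on the Voronoi cells, and set
\[
\bv G_j=Q_j\bigl(\ell_j(\bv X,\bv G_1,\dots,\bv G_{j-1})+\bv d_j\bigr)-\bv d_j .
\]
The quantization errors are independent of one another and of $\bv X$, and uniform on the cells. So inner products converge to the Gaussian covariances, and linear decoders attain the Gaussian distortions.

If $\Lambda$ is good with power $u$ and $\bv F\bmod\Lambda$ is uniform, then
\begin{equation}\label{e:lat}
H(\bv F\,|\,\bv F\bmod\Lambda)=h(\bv F)-\tfrac1n\log\vol\Lambda\lesssim\tfrac12\log(\|\bv F\|^2/u).
\end{equation}
Let $F$ be zero or a combination of $G_1,\dots,G_{j-1}$. Applying \eqref{e:lat} to $\bv G_j$ minus a multiple of $\bv F$ shows that, given $\bv F$ and the dithers, $\bv G_j$ has entropy $\lesssim I(X,G_1,\dots,G_{j-1};G_j|F)$.

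For fixed dithers, entropies are achievable rates, by lossless coding over many blocks. Convexity of $\cl{RD}^L$ then allows us to average over the dithers.

To state the result, put
\[
\kappa=c_3-c_1,\qquad v=c_1^2+\sigma_1^2,\qquad b=\min\{\sigma_1,\ c_1+2D_1k_1\}.
\]

\begin{thm}\label{t:main}
Let $D$ be non-degenerate, with $\delta_1\le\delta_3$.

(i) $\cl R(D)=\cl P(D)$ if
\begin{equation}\label{e:cond}
D_{23}\le D_{12},\quad\text{and either}\quad\kappa=0\quad\text{or}\quad\kappa\ge v/\sigma_1 .
\end{equation}

(ii) If $P(\delta_1)\in\cl R(D)$, then $D_{23}\le D_{12}$, and either $\kappa=0$ or $\kappa\ge2bv/(b^2+\sigma_1^2)$.

(iii) If $D_2\le2D_1$ or $\delta_1\ge\frac12\log2$, then $\cl R(D)=\cl P(D)$ if and only if \eqref{e:cond} holds.
\end{thm}

\begin{rem}
The case $\kappa=0$ is \cite[Thm.~4(i)]{VAR}. The case $\kappa\ge v/\sigma_1$ covers a set of distortions with non-empty interior.
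\end{rem}

\begin{rem}\label{r:gap}
The theorem decides whether $\cl R(D)=\cl P(D)$ except when $D_2>2D_1$, $\delta_1<\frac12\log2$, $D_{23}\le D_{12}$ and $2bv/(b^2+\sigma_1^2)\le\kappa<v/\sigma_1$ all hold. We have not settled that range.
\end{rem}

\begin{rem}
Suppose that $\delta_1=\delta_3$ and $D_1\ne D_3$. The only point of $\cl P(D)$ with sum rate $r_1+r_2+r_3+\delta_3$ is $P(\delta_1)$. If it were achievable, part (ii) under both labelings would give $\sigma_1=\sigma_3$, hence $c_1=c_3$ and $D_1=D_3$. So the minimum sum rate is strictly larger. The value given in the proof of \cite[Thm.~4(ii)(b)]{VAR} is therefore too small on part of its stated range.
\end{rem}

\begin{proof}
Both directions turn on the variable
\[
A=U_1-\kappa U_2=X-c_3U_2+\sigma_1Z_1 ,
\]
which is a noisier copy of $U_3$ when $\sigma_3\le\sigma_1$. Nested lattices make $\bv A$ as sparse as $\bv U_1$, so it can serve as the first layer of description 3. The converse shows that every optimal code makes $\bv A$ this sparse, which is impossible for small $\kappa\ne0$.

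\smallskip\noindent\textbf{Proof of (i).}
We have $\sigma_3\le\sigma_1$ and $c_3\ge c_1$. It suffices to achieve the three vertices. For $P(0)$, quantize $U_2,U_1,U_3$ in this order.

For $P(\delta_1)$, quantize $U_1$ and then $U_2$, at rates $r_1$ and $r_2+\delta_1$. The lattices $\Lambda_1,\Lambda_2$ have powers $v$ and $\sigma_1^2/v$. By \eqref{e:cond}, we may choose them with $\kappa\Lambda_2\subseteq\Lambda_1$. Then $\bv A\equiv-\bv d_1+\kappa\bv d_2\pmod{\Lambda_1}$. By \eqref{e:lat}, $\bv A$ can be described at rate $h(A)-g(v)$.

Couple $U_3$ so that $A=U_3+{}$independent noise, and quantize $U_3$ last. (If $\sigma_3=\sigma_1$, take $U_3=A$.) Description 3 carries $\bv A$ and $\bv U_3$, at rate
\[
h(A)-g(v)+I(X,U_2;U_3)-I(X,U_2;A)=r_3+\delta_3+g(\sigma_1^2)-g(v)=r_3+\delta_3-\delta_1 .
\]

For $P(\delta_3)$ there are two cases. If $D_1\le D_3$, quantize $U_3$ and then $U_2$. Description 1 carries $\bv U_3$ and a refinement of rate $r_1-r_3$. Decoder $\{1,2\}$ then attains $D_{23}\le D_{12}$.

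If $D_1>D_3$, let $U'$ be $U_3$ plus independent noise, with $\Var(X|U')=D_1$. Quantize $U',U_3,U_2$ in this order. Description 1 carries $\bv U'$, and description 3 carries $\bv U'$ and $\bv U_3$. The rates are those of $P(\delta_3)$. We can write $U'=X-c_3U_2+\sigma'Z$. Since $c_3\ge c_1$, \eqref{e:par} gives $\sigma'\le\sigma_1$, so $D_{12}$ is met.

\smallskip\noindent\textbf{Proof of (ii).}
Take codes approaching $P(\delta_1)$, and let $J=(J_1,J_2)$. Vector versions refer to the pair $(1,2)$ unless stated otherwise. Consider a list of variables whose covariance given $(U_1,U_2)$ is non-singular. By Lemmas~\ref{l:oz}(d) and \ref{l:white}(b), the vector version of each innovation in the list is white given $J$ and the preceding vectors.

\emph{Step 1: weak and strong observations.}
Let $W$ satisfy $\Var(W|U_1,U_2)>0$ and $I(U_2;W|U_1)\le I(U_2;X|U_1)$. We claim that
\begin{align}
I(U_1;W)\le r_1&\ \Longrightarrow\ \bv W\text{ is (unconditionally) white},\label{e:weak}\\
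I(U_1;W)\ge r_1&\ \Longrightarrow\ H(J_1|\bv W)\to0.\label{e:strong}
\end{align}
Since $H(J_1)\to r_1$, the error $\bv X-\hat{\bv X}_1$ is white given $J_1$. Both $X-\E[X|U_1]$ and $W-\E[W|U_1]$ are multiples of $B=U_2-\E[U_2|U_1]$ plus noise independent of $(U_1,U_2)$. By hypothesis, the signal-to-noise ratio of the second is at most that of the first. Lemma~\ref{l:white}(e), with $\Omega=J_1$, shows that the vector version of $W-\E[W|U_1]$ is white given $J_1$.

Thus $\bv X$ and $\bv W$ are both multiples of $\bv U_1$ plus noise that is white given $J_1$. If $\bv W$ has the smaller signal-to-noise ratio, Lemma~\ref{l:white}(e) with constant $\Omega$ gives \eqref{e:weak}. If it has the larger one, replace both noises by Gaussian ones using Lemma~\ref{l:white}(c). Data processing then gives $I(J_1;\bv W)\gtrsim I(J_1;\bv X)=H(J_1)$, which is \eqref{e:strong}.

\emph{Step 2: $J_1$ is decodable from $J_2$ and a slightly noisy source.}
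Let $W=X-c_1U_2$. Then $I(U_1;W)=r_1+\delta_1>r_1$. Also $\Var W=1-c_1(a+k_1)<1$, so $I(U_1U_2;W)<I(U_1U_2;X)$. Hence $I(U_2;W|U_1)<I(U_2;X|U_1)$. These strict inequalities persist when a little noise is added to $W$. By \eqref{e:strong}, for all small $s>0$,
\begin{equation}\label{e:dec}
H(J_1|J_2,\bv X+\sqrt s\,\bv Z)\to0 .
\end{equation}
Consequently
\[
h(\bv X|J_2,J_3,\bv X+\sqrt s\,\bv Z)\lesssim h(\bv X|J_1,J_2,\bv X+\sqrt s\,\bv Z).
\]
By Lemma~\ref{l:oz}(d), the two sides tend to $g(\frac{sD_{23}}{s+D_{23}})$ and $g(\frac{sD_{12}}{s+D_{12}})$. So $D_{23}\le D_{12}$.

\emph{Step 3: $\bv A$ is sparse.}
We construct $\bv A^*=\bv A+\eta\bv Z$, with $\eta\to0$, such that
\begin{equation}\label{e:sparse}
I(J;\bv A^*)\to h(A)-g(v).
\end{equation}
Let $t=c_3/k_3$, and fix $s<t$ satisfying \eqref{e:dec}. With an independent standard Brownian motion $\omega$, put
\[
T_u=X-(c_3-k_3u)U_2+\omega_u=k_3(D_2+u)U_2+(X-\E[X|U_2])+\omega_u .
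\]
This is a Brownian motion with drift $k_3U_2$, observed at time $D_2+u$. The variables $U_3$ and $A$ are $T_0$ plus independent noise. Hence
\begin{equation}\label{e:markov}
U_2\leftrightarrow T_t\leftrightarrow T_s\leftrightarrow T_0\leftrightarrow(U_3,A)
\end{equation}
is a Markov chain. Moreover, $T_t$ is the variable $Y$ of the pair $(3,2)$.

Lemma~\ref{l:oz} for that pair, with the maximum entropy bound, gives
\begin{align*}
I(J_2;\bv T_0,\bv T_s)&\le I(J_2;J_3)+h(\bv T_0,\bv T_s|J_3)-h(\bv T_0,\bv T_s|J_2,J_3)\lesssim I(U_2;U_3,T_0,T_s)=I(U_2;T_s),\\
I(J_2;\bv T_t|\bv T_s)&=h(\bv T_t|\bv T_s)-g(t-s)\lesssim I(U_2;T_t|T_s),\\
I(J_2;\bv T_t)&\to I(U_2;T_t)=I(U_2;T_s)+I(U_2;T_t|T_s).
\end{align*}
Since $I(J_2;\bv T_t)\le I(J_2;\bv T_s)+I(J_2;\bv T_t|\bv T_s)$, all these bounds are tight. Combining this with \eqref{e:dec}, we get
\begin{equation}\label{e:tight}
I(J;\bv T_0|\bv T_s)\to0,\qquad h(\bv T_t|\bv T_s)\to h(T_t|T_s),\qquad I(J;\bv T_s)\to I(U_2;T_s)+r_1-I(U_1;U_2).
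\end{equation}

By \eqref{e:markov}, $\E[T_0|U_1,U_2,T_s]=\mu A+\mu'T_s$, and $\mu>0$ because $A$ is a noisy observation of $T_0$. So, given $\bv T_s$, the vector $\bv T_0$ is equivalent to $\bv A$ plus noise that is white given $(J,\bv T_s)$. Lemma~\ref{l:white}(c) and \eqref{e:tight} give $I(J;\bv A+\eta_0\bv Z|\bv T_s)\to0$ for some fixed $\eta_0>0$.

The average of $m$ conditionally independent observations of this kind carries at most $m$ times as much information. Letting $m\to\infty$ slowly, we obtain $\bv A^*$ with $I(J;\bv A^*|\bv T_s)\to0$. It follows that $I(\bv T_t;\bv A^*|\bv T_s)\to0$, and so
\begin{equation}\label{e:tt}
h(\bv T_t|\bv T_s,\bv A^*)\to h(T_t|T_s)=h(T_t|T_s,A).
\end{equation}

Again by \eqref{e:markov}, $\E[T_s|U_1,U_2,T_t]=\nu A+\nu'T_t$. Here $\nu'\ne0$, because $T_s$ and $T_t$ are correlated given $A$. Write
\[
T_s-\E[T_s|A]=F+N,\qquad F=\nu'(T_t-\E[T_t|A]),
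\]
and form $\bv F,\bv N$ with $\bv A^*$ in place of $\bv A$. Then $\bv N$ is white given $(\bv A^*,\bv F)$, and \eqref{e:tt} is the hypothesis of Lemma~\ref{l:white}(d) with $\Omega=\bv A^*$. So $\bv F$, and hence $\bv F+\bv N$, is white given $\bv A^*$. Thus $h(\bv T_s|\bv A^*)\to h(T_s|A)$, and
\[
I(J;\bv T_s|\bv A^*)\to I(U_2;T_s|A)=I(U_2;T_s)-I(U_2;A).
\]
Finally, using $h(A|U_2)=h(U_1|U_2)$,
\[
I(J;\bv A^*)=I(J;\bv T_s)+I(J;\bv A^*|\bv T_s)-I(J;\bv T_s|\bv A^*)\to r_1-I(U_1;U_2)+I(U_2;A)=h(A)-g(v).
\]

\emph{Step 4: the threshold.}
Let $K$ be the covariance matrix of $(U_1,U_2)$, and put
\[
\Sigma_\beta=\begin{pmatrix}v&\beta\\ \beta&(\beta^2+\sigma_1^2)/v\end{pmatrix}\succ0 .
\]
The matrix $\Sigma_{-c_1}$ is the covariance of $(U_1,U_2)$ given $X$. So the concave quadratic $\det(K-\Sigma_\beta)$ vanishes at $\beta=-c_1$. Its maximum is at $\beta=vK_{12}/K_{11}=D_1k_1$. Since $K_{11}>v$, we have $\Sigma_\beta\preceq K$ for $-c_1\le\beta\le c_1+2D_1k_1$.

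For such $\beta$, write $(U_1,U_2)$ as a Gaussian pair $W'$ plus independent noise of covariance $\Sigma_\beta$. Let $W=\E[A|W']$. Then
\[
\Var(U_1|W)\ge v=\Var(U_1|X),\qquad\Var(U_2|U_1,W)\ge\sigma_1^2/v=\Var(U_2|U_1,X).
\]
Realize $W$ as a combination of $U_1,U_2$ and fresh noise. If $W\ne0$, the noise is non-zero, and $\bv W$ is white by \eqref{e:weak}. Then \eqref{e:sparse} and the maximum entropy bound give
\[
h(A)-g(v)\simeq I(J;\bv A^*)\ge I(\bv W;\bv A^*)\gtrsim I(W;A).
\]
If $W=0$, the same inequality is trivial. In both cases $\Var(A|W)\ge v$. Since $\Var(A|W)=v-2\kappa\beta+\kappa^2(\beta^2+\sigma_1^2)/v$, this says
\[
\kappa\bigl(\kappa(\beta^2+\sigma_1^2)-2\beta v\bigr)\ge0 .
\]
Taking $\beta=-c_1$ gives $\kappa(c_1+c_3)\ge0$, so $\kappa\ge0$. Taking $\beta=b$ completes the proof of (ii).

\smallskip\noindent\textbf{Proof of (iii).}
If $b=\sigma_1$, the thresholds in (i) and (ii) coincide. This is the case when $\delta_1\ge\frac12\log2$, since then $c_1\ge\sigma_1$. If $b<\sigma_1$ and $D_2\le2D_1$, then
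\[
\frac{2bv}{b^2+\sigma_1^2}>b\ge c_1+D_2k_1=aD_2>\kappa ,
\]
so (ii) forces $\kappa=0$.
\end{proof}

\begin{example}
Let $D_1=2/83$, $D_2=1/2$ and $D_{12}=D_{23}=1/102$, so that $a=1$ and $c_1=\sigma_1=\sigma_3=1/10$. As $c_3$ runs over $[1/10,1/2)$, $D_3$ runs over $[2/83,26/51)$. On this interval, $\cl R(D)=\cl P(D)$ exactly when $D_3=2/83$ or $D_3\ge10/59$. CMS achieves the polyhedron only at $D_3=2/83$.
\end{example}

\section{Dependence of the Region on Arithmetic}

Fix $D_2$ and $0<c_1<c_3<aD_2$. For $\Delta>0$, let $D^\Delta$ be the distortions given by \eqref{e:par} with
\[
\sigma_1=\sigma_3=\sigma=\kappa e^{-2\Delta}.
\]
Then $\delta_i=2\Delta+O(1)$. So for large $\Delta$, the point $P(\Delta)$ meets both pair bounds of $\cl P(D^\Delta)$ with equality.

\begin{thm}\label{t:arith}
$P(\Delta)\in\cl R(D^\Delta)$ for arbitrarily large $\Delta$ if and only if $c_1/c_3$ is irrational.
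\end{thm}

We need an entropy form of the sum--difference inequality of Katz and Tao \cite{KT}. We include their argument for completeness.

\begin{lem}\label{l:kt}
Let $A,B$ be finite-valued random variables in an abelian group. If $H(A)$, $H(B)$, $H(A+B)$ are at most $N$ and $H(A,B)\ge2N-K$, then $H(A-B)\le N+6K$.
\end{lem}

\begin{proof}
Let $V=(A,B,B')$, where $B'$ is a conditionally independent copy of $B$ given $A$. Then $H(V)\ge3N-2K$. Build a Markov chain $V_0,\dots,V_3$ of copies of $V$, by resampling successively given $(A+B,A+B')$, given $(B,B')$, and given $(A+B,B')$. Its entropy is at least $4H(V)-6N$.

The shared values imply $A_3-B_3'=A_2-B_3+B_0-B_0'$. They also show that $(V_0,A_2,V_3)$ determines the whole chain. So its entropy is at most
\[
H(V)+H(A_2)+H(B_3)+H(A_3,B_3'|A_3-B_3')\le H(V)+4N-H(A-B).
\]
Comparing the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:arith}]
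Put $\theta=c_1/\kappa$, which is rational exactly when $c_1/c_3$ is. The rates of $P(\Delta)$, for large $\Delta$, are
\begin{equation}\label{e:rates}
R_i=\tfrac12\log\frac{\Var U_i}{\kappa\sigma},\qquad R_2=\tfrac12\log\frac{\Var(\kappa U_2)}{\kappa\sigma}.
\end{equation}
Each of them is at most $\Delta+O(1)$.

Suppose first that $\theta$ is irrational. Let $F_1=U_1/\sqrt{\kappa\sigma}$ and $F_2=\kappa U_2/\sqrt{\kappa\sigma}$. Their covariance matrix given $X$ has determinant 1, and
\begin{equation}\label{e:form}
\Var(qF_1+pF_2|X)=q^2e^{-2\Delta}+(p-q\theta)^2e^{2\Delta}.
\end{equation}
By Hurwitz's theorem, there are coprime $p,q$ with $q$ arbitrarily large and $0<2q|p-q\theta|<1$. For such a pair, \eqref{e:form} equals 1 at some $\Delta$, and necessarily $\Delta\ge\log q$.

Complete $G_1=qF_1+pF_2$ to a basis $G_1,G_2$ of $\mathbb ZF_1+\mathbb ZF_2$. Then $\Var(G_1|X)=\Var(G_2|X,G_1)=1$. Quantize $G_1$ and $G_2$ as in Section~\ref{s:bd}, using \emph{the same} lattice $\Lambda$ of power 1.

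The three descriptions carry $\bv F_1$, $\bv F_2$ and $\bv F_1-\bv F_2$. Each is a non-zero integer combination of $\bv G_1,\bv G_2$, so modulo $\Lambda$ it is uniform and determined by the dithers. The variable $U_1-\kappa U_2$ has the same joint law with $(X,U_2)$ as $U_3$. So the distortions are $D^\Delta$, and \eqref{e:lat} gives the rates \eqref{e:rates}.

Now let $\theta=p/q$, with $p,q$ coprime and positive. Suppose that $P(\Delta)$ is achievable for some large $\Delta$. Below, implied constants depend only on $D_2,c_1,c_3$. By Lemma~\ref{l:oz}(c), every code far enough along the sequence satisfies
\begin{equation}\label{e:lin}
\|\bv X-\bv U_i-c_i\bv U_2\|\le2\sigma\qquad(i=1,3).
\end{equation}
Round coordinatewise to get $\bv K_1=\lfloor\bv U_1/\sigma\rfloor$ and $\bv K_2=\lfloor\kappa\bv U_2/\sigma\rfloor$. These are functions of $J_1$ and $J_2$, respectively.

By \eqref{e:lin}, $\bv K_1-\bv K_2-\lfloor\bv U_3/\sigma\rfloor$ is an integer vector of norm $O(1)$, so its normalized entropy is $O(1)$. Hence
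\[
H(\bv K_1),\ H(\bv K_2),\ H(\bv K_1-\bv K_2)\le\Delta+O(1).
\]
Also by \eqref{e:lin}, $\sigma(q\bv K_1+p\bv K_2)/q$ reconstructs $\bv X$ with mean squared error $O(\sigma^2)$. The rate-distortion bound gives
\begin{equation}\label{e:big}
H(\bv K_1,\bv K_2)\ge H(q\bv K_1+p\bv K_2)\ge2\Delta-O(1).
\end{equation}

Call a basis $(\bv A,\bv B)$ of the integer combinations of $\bv K_1,\bv K_2$ \emph{small} if $\bv A$, $\bv B$ and $\bv A-\bv B$ have entropy at most $\Delta+O(1)$. Every basis has the joint entropy in \eqref{e:big}. So for a small basis, Lemma~\ref{l:kt}, applied to $\bv A$ and $-\bv B$, gives $H(\bv A+\bv B)\le\Delta+O(1)$. Thus $(\bv A+\bv B,\bv B)$ and $(\bv A,\bv A+\bv B)$ are small too.

By Euclid's algorithm, at most $p+q$ such moves lead from $(\bv K_1,\bv K_2)$ to a basis containing $q\bv K_1+p\bv K_2$. Together with \eqref{e:big}, this gives $2\Delta\le\Delta+O(1)$. So $\Delta$ is bounded.
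\end{proof}

Call a subset of Euclidean space \emph{finitely describable} if it is defined by a finite formula built from real constants, $+$, $\times$, $\exp$, $\log$, inequalities, logical connectives and quantifiers over real variables. By Wilkie's theorem \cite{Wil}, every finitely describable subset of $\mathbb R$ is a finite union of points and intervals.

\begin{cor}
For $L\ge3$, the region $\cl{RD}^L$ is not finitely describable. Neither is its cross-section $\{(R,D):R\in\cl R(D)\}$.
\end{cor}

\begin{proof}
The cross-section is obtained from $\cl{RD}^L$ by setting the other rates to 0 and the other distortions to 1. So it suffices to treat the cross-section. Take $D_2=1/2$ and $c_3=1/4$. If the cross-section were finitely describable, so would be the set of $c_1\in(0,1/4)$ such that $P(\Delta)\in\cl R(D^\Delta)$ for arbitrarily large $\Delta$. By Theorem~\ref{t:arith}, this is the set of irrationals in $(0,1/4)$, which contradicts Wilkie's theorem.
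\end{proof}

\noindent\textbf{Discussion:} Consider an inner or outer bound given by finitely many information inequalities in a fixed number of jointly Gaussian variables. Its terms are logarithms of determinants, so it is finitely describable. So are its closure and, by Carath\'eodory's theorem, its convex hull. No such bound can equal $\cl{RD}^L$ for $L\ge3$, whatever combination of message sharing, binning and splitting it uses. The corollary does not exclude characterizations with non-Gaussian auxiliary variables, or with unboundedly many of them.

\section{Conclusion}

For two overlapping pairs of Gaussian descriptions, CMS achieves the polyhedron of Ozarow's bounds only when $c_1=c_3$. Lattices achieve it on a set with non-empty interior, and Theorem~\ref{t:main} decides when any code does, apart from the range in Remark~\ref{r:gap}. We have not determined $\cl R(D)$ where it is smaller than the polyhedron. Theorem~\ref{t:arith} shows that a complete answer must distinguish rational from irrational parameters.

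\end{document}
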